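# Approximation Schemes for the Two-Dimensional Knapsack Problem with Arbitrary Rotations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-dimensional geometric knapsack problem in which the items are convex polygons that may be rotated by any angle. Kar, Khan, and Wiese (2026) recently gave a PTAS for the cardinality case with rectangles and rotations by $90^\circ$. They point out that for arbitrary angles no polynomial time $O(1)$-approximation is known, even for rectangles. For general convex polygons, the algorithms of Merino and Wiese need quasi-polynomial time.

We present a PTAS for the cardinality case with arbitrary rotations. It handles all convex polygons except thin ones that are almost as long as the diagonal of the knapsack. In particular, it handles all rectangles whose sides are at most the side of the knapsack. For the same items with arbitrary profits we obtain a $(2+\epsilon)$-approximation, and a $(1+\epsilon)$-approximation if all items are skewed.

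These results rest on a resource contraction lemma for arbitrary angles and on an algorithm that needs no assumption on the polygons. It runs in polynomial time and achieves the optimal profit if the knapsack is enlarged by a factor of $1+\epsilon$. It also yields a PTAS for finding the smallest square that holds a given set of convex polygons.

## 1 Introduction

In the geometric knapsack problem we choose a most profitable set of planar items that fit into a square without overlap. We consider the version with convex items and arbitrary rotations, which we denote by 2DKA. The input consists of a knapsack $K=[0,N]^2$ and a set $I$ of $n$ items. Each item $i$ is a convex polygon $P_i$ with rational vertices and has a profit $p(i)\in\mathbb N$. A solution consists of a set $S\subseteq I$ and a translated and rotated copy of $P_i$ inside $K$ for each $i\in S$. These copies must have pairwise disjoint interiors. The goal is to maximize $p(S)=\sum_{i\in S}p(i)$. In the *cardinality case* all profits are $1$. Free rotation is the natural model when parts are cut from a material without a grain, such as glass or sheet metal.

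Axis-parallel rectangles are comparatively well understood. Jansen and Zhang [JZ04] gave a $(2+\epsilon)$-approximation, which was improved by Gálvez et al. [GGH+21]. For rotations by $90^\circ$, Kar, Khan, and Wiese [KKW26] obtained a PTAS in the cardinality case, a $(1+\epsilon)$-approximation for skewed items, and a ratio below $3/2$ for arbitrary profits. Their key tool is a *resource contraction lemma*, which says that almost all items of a solution fit into a slightly smaller knapsack. Its proof pushes rectangular containers down and to the left, so it relies on having only two directions. For arbitrary angles, they state that even a constant approximation ratio in polynomial time is open.

The closest work on arbitrary angles is due to Merino and Wiese [MW20]. They gave a polynomial time $O(1)$-approximation for triangles. For convex polygons they gave two quasi-polynomial time algorithms: an $O(1)$-approximation for quasi-polynomially bounded input data, and an algorithm that achieves the optimal profit in a slightly larger knapsack.

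Polynomial time approximation schemes are known for classes of fat objects [ABG+24], but long thin items behave differently. They can form fans and bent rows in any direction. Moreover, the gaps between them can be filled by items that are thinner, shorter, or both.

### 1.1 Our contribution

For $\delta>0$, we call an instance *$\delta$-bounded* if every item has diameter at most $(\sqrt2-\delta)N$ or area at least $\delta N^2$. No item longer than $\sqrt2N$ fits into $K$, so this condition only excludes thin items that must be placed along a diagonal. Rectangles whose sides are at most $N$ always form a $\frac14$-bounded instance. Our main result is the following.

**Theorem 1.** *For every $\delta>0$ there is a PTAS for the cardinality case of 2DKA on $\delta$-bounded instances.*

The main ingredient is a resource contraction lemma for convex items and arbitrary angles (Lemma 9). To prove it, we pass to the limit of a sequence of counterexamples. There the items degenerate to non-crossing segments, and collinear segments merge into *chains*. Apart from negligible exceptions, chains touch each other and the boundary only at their tips. We describe a small motion of each chain that opens all these contacts at once. The exceptional items have vanishing area, and we repack them into the space gained.

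The lemma holds for arbitrary profits. This gives two more results.

**Theorem 2.** *For all $\epsilon,\delta>0$ there is a $\mu>0$ such that 2DKA has a polynomial time $(1+\epsilon)$-approximation algorithm on $\delta$-bounded instances in which every item has area at most $\mu N^2$.*

**Theorem 3.** *For all $\epsilon,\delta>0$ there is a polynomial time $(2+\epsilon)$-approximation algorithm for 2DKA on $\delta$-bounded instances.*

Theorem 2 covers in particular *skewed* items, i.e., items of sufficiently small width. Theorem 3 answers the question from [KKW26] for $\delta$-bounded instances.

Contraction helps only if we can exploit the space that it frees. Our last theorem does this for all convex polygons. It improves the running time of the resource augmentation result in [MW20] from quasi-polynomial to polynomial.

**Theorem 4.** *For every $\epsilon>0$ there is a polynomial time algorithm that, given any instance of 2DKA, packs items of profit at least $p(\mathrm{OPT})$ into a square of side $(1+\epsilon)N$. Here $\mathrm{OPT}$ is an optimal solution for $K$.*

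**Corollary 5.** *There is a PTAS for finding the smallest square into which given convex polygons can be packed with translations and rotations.*

For Theorem 4, we round the items to $O_\epsilon(\log^2n)$ types, where the constant hidden in $O_\epsilon$ may depend on $\epsilon$. A dynamic program can fill a region nearly optimally when every type has a price and unlimited supply. However, it cannot count the items of so many types in polynomial time. We therefore show that a solution can be regrouped into $n^{o(1)}$ convex *cells*, each of which is a single item or very thin (Lemma 14). There are few enough kinds of cells that we can count them. The cells are also thin enough that a configuration LP can fill them with negligible rounding error.

Theorems 1–3 have two limitations. They do not cover thin items whose length is arbitrarily close to that of the diagonal. Also, the contraction lemma is proved by compactness, so we have no explicit bound on the exponent of the running time in terms of $\epsilon$ and $\delta$. Neither limitation applies to Theorem 4 or Corollary 5. A PTAS for arbitrary profits without augmentation remains open.

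### 1.2 Other related work

Deciding whether given convex polygons fit into a square under rigid motions is $\exists\mathbb R$-complete [AMS20], so we cannot expect to drop the augmentation in Theorem 4. Approximation schemes with enlarged bins are known for circles [MPS+16]; see [SDM26] for recent work on bin packing with non-convex objects. Constant-factor approximations are known for packing convex polygons by translation into a container of minimum area [ABK17].

We use several known ideas. Rounding polygons to polylogarithmically many types appears in [MW20]. Our dynamic program follows the hierarchical decompositions for independent set problems in which the objects may be shrunk slightly [ACW15, Wie18]. The treatment of the configuration LP goes back to [KK82]. The countability arguments in Lemma 10 are in the spirit of Moore's theorem on triods [Moo28]. The standard results that we cite are stated in Appendix A.

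## 2 Margins and Aligned Packings

We scale the instance so that $N=1$. We assume that $\epsilon$ is small and that $1/\epsilon$ is a power of two.

A *body* is a compact convex set in the plane with nonempty interior. A *copy* of a body is its image under a translation and a rotation. We write $a(P)$, $\operatorname{diam}(P)$, and $\operatorname{wd}(P)$ for the area, the diameter, and the width of $P$. The width is the smallest distance between two parallel supporting lines. Let $h(P)$ be the extent of $P$ perpendicular to a fixed longest chord. Then $P$ lies in a box of size $\operatorname{diam}(P)\times h(P)$, and

$$\tfrac12\operatorname{diam}(P)\,h(P)\le a(P)\le\operatorname{diam}(P)\operatorname{wd}(P).\tag{1}$$

In particular, $h(P)\le2\operatorname{wd}(P)$ and $h(P)^2\le2a(P)$.

For $\eta>0$ let $P^\eta:=P+\eta(P-P)$. This is $P$ with a margin that is proportional to its extent in each direction. Note that $P-P$ contains the disk of radius $\operatorname{wd}(P)$ around the origin.

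**Lemma 6.** *Suppose that bodies $P_1,\dots,P_m$ are packed in a convex set $C$.*

1. *Translates of $P_1^\eta,\dots,P_m^\eta$ can be packed in $(1+3\eta)C$.*
2. *Let $u$ be a unit vector and let $t_1,\dots,t_m\ge0$ have sum $t$. Then translates of the bodies $P_j+[0,t_j]u$ can be packed in $C+[0,t]u$.*

*Proof.* If $z$ is the centroid of $P$, then $z-P\subseteq2(P-z)$. Hence $P^\eta\subseteq z+(1+3\eta)(P-z)$, and scaling the packing proves the first claim. For the second, number the bodies as in Lemma 16 and move $P_j$ by $(t_1+\dots+t_{j-1})u$. ∎

We can apply the second claim horizontally and then vertically. Thus we can add a disk of diameter $\epsilon/m$ to each of $m$ bodies packed in a square, if the side of the square grows by $\epsilon$.

**Types.** Consider an axis-parallel grid whose horizontal and vertical spacings are powers of two. A *type* is the convex hull of a nonempty set of boxes in a block of $\frac{10}\epsilon\times\frac{10}\epsilon$ boxes of such a grid. We identify types that are translates of each other. Let $\mathcal T(w)$ be the set of types of width at least $w$ and diameter at most $2$. For $w\le1/2$ we have $|\mathcal T(w)|=O_\epsilon(\log^2(1/w))$.

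**Lemma 7.** *For every body $P$ there is a copy $Q$ of a type with $P\subseteq Q\subseteq P^\epsilon$.*

*Proof.* Let $\ell=\operatorname{diam}(P)$ and $h=h(P)$. Place $P$ so that its longest chord joins $(0,0)$ and $(\ell,0)$. Then $P$ contains a point $(x,y)$ with $0\le x\le\ell$ and $|y|\ge h/2$. So $P-P$ contains $(\pm\ell,0)$ and $(0,\pm h/2)$, and hence the box $[-\frac\ell2,\frac\ell2]\times[-\frac h4,\frac h4]$. Take the grid whose spacings are the powers of two in $(\frac{\epsilon\ell}4,\frac{\epsilon\ell}2]$ and $(\frac{\epsilon h}8,\frac{\epsilon h}4]$. Let $Q$ be the convex hull of the grid boxes that meet $P$. ∎

**Aligned packings.** Let $B\ge\epsilon^{-2/\epsilon}$ be a power of two, which we call the *base*. Fix a power of two $g_0\in[8,4B]$ and put $g_i:=g_0B^{-i}$. Fix also a shift $x_0\in(-g_1,0]$. Let $G_i$ be the set of vertical lines with $x$-coordinate in $x_0+g_i\mathbb Z$.

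A *level-$i$ interval* is the interval between two consecutive lines of $G_i$. Note that one level-$0$ interval contains $[0,4]$. A *level-$i$ envelope* is a convex polygon that lies over a level-$i$ interval and has all its vertices on lines of $G_{i+1}$.

**Lemma 8.** *Consider weighted bodies $P$ of width at least $w$ such that the bodies $P^{2\epsilon}$ are packed in $[0,4]^2$. Let $\gamma$ be the largest power of two that is at most $\epsilon w/B$. There are $g_0$, a shift $x_0\in\gamma\mathbb Z$, and a subset of the bodies with a $(1-3\epsilon)$-fraction of the weight, with the following property. Each $P$ in the subset has an envelope $E$ of some level $i$ such that $P\subseteq E\subseteq P^{2\epsilon}$, the vertices of $E$ lie in $\gamma\mathbb Z^2$, and $g_{i+1}\ge\gamma$.*

*Proof.* Choose $g_0$ and then $x_0$ uniformly among the allowed values. Let $\xi\ge w$ be the horizontal extent of a body $P$.

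Discard $P$ if $\epsilon g_i<\xi<g_i/\epsilon$ for some $i\ge1$. This has probability at most $2\log(1/\epsilon)/\log B\le\epsilon$. Otherwise, give $P$ level $0$ if $\xi\ge g_1/\epsilon$. If not, give it the level $i\ge1$ with $g_{i+1}/\epsilon\le\xi\le\epsilon g_i$. In both cases $g_{i+1}\ge\gamma$. Discard $P$ also if $i\ge1$ and a line of $G_i$ cuts it. This has probability at most $(\xi+\gamma)/g_i\le2\epsilon$. Fix an outcome that discards at most a $3\epsilon$-fraction of the weight.

Consider a remaining body $P$ of level $i$, and take a vector in $P-P$ with $x$-coordinate $\xi$. Slide each point of $P$ parallel to this vector, in both directions, to the nearest lines of $G_{i+1}$. These displacements lie in $\epsilon(P-P)$. Then move each resulting point up and down to the nearest points of $\gamma\mathbb Z^2$. These displacements also lie in $\epsilon(P-P)$. Let $E$ be the convex hull of the points obtained. ∎

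The envelopes define a recursive partition. A *level-$i$ trapezoid* is the area over a level-$i$ interval between a lower and an upper straight edge. The *root* is the level-$0$ trapezoid of height $4$ that contains $[0,4]^2$. Its area is at most $16B$.

Let $Z$ be a level-$i$ trapezoid of the partition. The lines of $G_{i+1}$ cut it into $B$ *columns*. The *pieces* of $Z$ are the level-$i$ envelopes inside $Z$ and the level-$(i+1)$ trapezoids that these envelopes leave in the columns. Every envelope of a deeper level inside $Z$ lies in one of the latter trapezoids.

We order the pieces from bottom to top by Lemma 16. Then the union of any run of consecutive pieces meets each column in a trapezoid, which may be empty.

## 3 PTAS for the cardinality case

In this section we derive Theorems 1–3 from Theorem 4 and the following lemma.

**Lemma 9 (Resource contraction lemma).** *For all $\epsilon,\delta>0$ there is a $\mu>0$ with the following property. Suppose that bodies of area at most $\mu$ and diameter at most $\sqrt2-\delta$ are packed in $K$, and that they have nonnegative profits. Then a subset with a $(1-\epsilon)$-fraction of the total profit can be packed in a square of side $1-\mu$.*

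*Proof of Theorem 1.* We may assume that $\mu<\delta$. Our algorithm computes two solutions and returns the better one.

The first is the best solution with at most $1/(\epsilon\mu)$ items, which we find by enumeration and Lemma 17. For the second, we apply Theorem 4 to a knapsack of side $1-\mu$ with augmentation factor $1+\mu$. The resulting packing fits into $K$.

If $|\mathrm{OPT}|\le1/(\epsilon\mu)$, the first solution is optimal. Otherwise, at most $1/\mu\le\epsilon|\mathrm{OPT}|$ items of $\mathrm{OPT}$ have area more than $\mu$. Lemma 9 applies to the others, since the instance is $\delta$-bounded. Hence the second solution has at least $(1-\epsilon)^2|\mathrm{OPT}|$ items. ∎

We now prove Lemma 9, with $7\epsilon$ in place of $\epsilon$. Suppose that it fails. For each $k$, let $\Pi_k$ be a counterexample for $\mu=1/k$ with total profit $1$.

**The limit packing.** Let $\mathcal X$ be the space of nonempty compact convex subsets of $K$ with the Hausdorff metric. This space is compact. The profits in $\Pi_k$ define a probability measure $\nu_k$ on $\mathcal X$. After passing to a subsequence, the measures $\nu_k$ converge weakly to a measure $\nu$. Let $\mathcal S$ be its support.

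Every member of $\mathcal S$ is the limit of a sequence of bodies, one from each $\Pi_k$. Hence it is a point or a segment of length at most $\sqrt2-\delta$. No two segments of $\mathcal S$ *cross*, i.e., lie on different lines and have intersecting relative interiors. Otherwise two bodies of $\Pi_k$ would overlap for large $k$.

Choose $\lambda>0$ so that the segments with length in $(0,\lambda)$ have mass at most $\epsilon$, and discard them. Call the members of $\mathcal S$ of length at least $\lambda$ *long*. They form a compact family.

If some long segment is longer than $1$, let $s^*$ be a longest one; it is not axis-parallel. Otherwise let $s^*$ be a side of $K$. The *walls* are $s^*$ and the four sides of $K$. We will free some space around $s^*$ and use it for exceptional items.

A line is *blocked* if it contains a wall, or if it contains a long segment whose relative interior meets a long segment on another line. A long segment is *clean* if its line is not blocked. So the relative interior of a clean segment meets no wall and no long segment on another line.

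A point $p$ is an *apex* if one of the following holds:

- $p$ is an endpoint of a wall;
- clean segments start at $p$ in three different directions;
- $p$ lies on a wall, and clean segments start at $p$ in two different directions on the same side of this wall.

**Lemma 10.** *There are only countably many blocked lines and only countably many apexes.*

*Proof.* Apart from those given by the walls, each such line or point is witnessed by a configuration of two or three segments. The configurations of each kind form a separable metric space. So it suffices to show that the line or point is locally constant on this space.

First consider long segments $s,s'$ on different lines such that an endpoint of $s'$ lies in the relative interior of $s$. Let $(s_1,s_1')$ and $(s_2,s_2')$ be two such pairs close to $(s,s')$, and suppose that $s_1$ and $s_2$ lie on different lines. They do not cross, so they are disjoint near the contact point. Thus one of them, say $s_2$, passes on the side of the other into which $s'$ points. Then $s_1'$ crosses $s_2$, which is impossible.

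Next consider two triples of clean segments close to a given triple, with different centers $p$ and $p'$. The point $p'$ is not in the relative interior of a leg at $p$, since this leg is clean. So $p'$ lies in one of the three open sectors at $p$. Two legs bound this sector. The leg at $p'$ that corresponds to the third one leaves the sector within distance $O(|p-p'|)$. There its relative interior meets a leg at $p$ that lies on another line, which is impossible.

Finally, consider two nearby pairs of legs that start at different points of a wall, on the same side. The two legs that face each other cross. ∎

**Chains.** We join two clean segments on a common line if they share a point that is not an apex and not on a wall. A *chain* is the union of a class of the equivalence relation that this generates. Its endpoints are its *tips*.

**Lemma 11.** *Every chain is a closed segment. It meets other chains, walls, and apexes only in its tips.*

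*Proof.* A chain is an interval of its line. It is closed, because the long segments on this line form a compact family, and two of them are joined if they overlap in positive length.

Let $p$ be a point in the relative interior of a chain. Then $p$ is in the relative interior of a member, or two members are joined at $p$. In both cases $p$ is not an apex and not on a wall. Suppose that another chain contains $p$. If it is on the same line, the two chains would have been joined. If it is on another line, then in the first case the member is not clean, and in the second case $p$ is an apex. ∎

Let $\mathcal L$ consist of the blocked lines, the lines through two apexes, and the lines through an apex that are perpendicular to a wall. This family is countable. We classify the points and long segments in $\mathcal S$ as follows.

- Those contained in a line of $\mathcal L$ are *stray*.
- Every other one that lies in a chain is assigned to this chain. If a point lies in two chains, we take the lexicographically first.
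- The remaining ones are points, and we call them *dust*.

From now on we only consider chains whose line is not in $\mathcal L$.

Let $p$ be a tip of a chain $\sigma$, and let $u$ be the unit vector that points from $p$ into $\sigma$. We define a vector $b_p$ perpendicular to $u$, distinguishing four cases.

1. *Apex tip:* $p$ is an apex. Put $b_p:=0$.
2. *Wall tip:* $p$ lies on a wall and is not an apex. Let $e$ be the unit normal of the wall on the side of $\sigma$. If $u=e$, put $b_p:=0$. Otherwise choose $b_p$ with $b_p\cdot e=1$.
3. *Bend tip:* neither case above applies, and $p$ is a tip of another chain (possibly one on a line of $\mathcal L$). This chain is unique and leaves $p$ in a direction $u'\ne\pm u$. Put
$$b_p:=u-\frac{u+u'}{1+u\cdot u'}.$$
The same formula gives a vector $b_p'$ for the other chain, and $b_p-b_p'=u-u'$.
4. *Free tip:* in all other cases, put $b_p:=0$.

Apex tips and wall tips with $u=e$ are called *passive*. By the choice of $\mathcal L$, a chain with two passive tips is a horizontal or vertical chord between opposite sides of $K$. We call such a chain a *strut*. The *label* of a tip records its case, its apex or its wall and side, and whether it is passive.

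All these data are measurable, since they are defined from a compact family by countable operations and projections. By Lusin's theorem, we can discard mass $\epsilon$ so that the members assigned to chains form a compact set on which the following are continuous:

- the ordered tips of the chain,
- the labels of these tips, and
- the directions $u'$ at bend tips.

The corresponding chains form a compact family. Only finitely many labels occur in it, and the vectors $b_p$ are continuous on it.

**Moving the chains.** Let $\operatorname{cone}(u,-u')$ be the open cone of all vectors $\beta u-\beta'u'$ with $\beta,\beta'>0$. By compactness there is a $c\in(0,\frac12]$ such that, at every bend tip, all vectors within distance $3c$ of $u-u'$ lie in $\operatorname{cone}(u,-u')$.

Let $\sigma$ be a chain that is not a strut. If $\sigma$ has a passive tip, let $z_\sigma$ be the unit vector from this tip into $\sigma$. Otherwise let $z_\sigma:=0$. Let $V_\sigma$ be the velocity field of the rigid motion with
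$$V_\sigma(p)=b_p+c\,z_\sigma\qquad\text{at both tips $p$ of $\sigma$.}$$
Such a motion exists because the two prescribed velocities have the same component along $\sigma$. It depends continuously on $\sigma$.

After discarding further mass $\epsilon$, we can partition the chains that are not struts into finitely many disjoint compact *clusters* with constant labels. We make the clusters so small that the following holds. If $V_j$ is the field of any one chain of cluster $j$, then $|V_j(p)-V_\sigma(p)|\le c/2$ for every chain $\sigma$ of this cluster and both of its tips $p$.

At a common apex, different clusters use disjoint compact sets of directions, and these sets avoid the directions of the walls through the apex. Moreover, each chain has at most one apex tip. So, after subdividing the clusters, we may assume that they leave each apex inside pairwise disjoint open convex sectors that avoid the walls through it.

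Now fix one such field $V_j$ for each cluster $j$. Let $U_j$ be the union of the chains in cluster $j$, and let $\Phi_j^t$ be the rigid motion generated by $V_j$ in time $t$. Thus $\Phi_j^t(x)=x+tV_j(x)+O(t^2)$.

**Lemma 12.** *For all sufficiently small $t>0$, the compact sets $\Phi_j^t(U_j)$ are pairwise disjoint, lie in $K$, and avoid the walls.*

*Proof.* Otherwise there is a cluster $j$ and a sequence of times $t\to0$ with points $x_t$ on chains $\sigma_t$ of this cluster, such that one of two things happens. Either $\Phi_j^t(x_t)$ is on a wall or outside $K$, or it equals $\Phi_{j'}^t(x_t')$ for a point $x_t'$ on a chain $\sigma_t'$ of a fixed other cluster $j'$.

Pass to a subsequence along which $x_t\to p$, $\sigma_t\to\sigma$, and, in the second case, $\sigma_t'\to\sigma'$. By Lemma 11, $p$ is a tip of $\sigma$ that is not free. In the second case it is also a tip of $\sigma'$.

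*Apex tip.* All chains of cluster $j$ start at $p$, and $V_j(p)=cu_j$ for a direction $u_j$ in the sector of this cluster. For small $t$, the moved chains therefore start inside this open sector and point in directions that belong to it. So they lie in the sector, and the same holds for cluster $j'$. The sectors are disjoint, avoid the walls through $p$, and lie in $K$ near $p$. This is a contradiction.

*Wall tip.* If $u=e$, then $V_\sigma(p)\cdot e=c$. Otherwise $V_\sigma(p)\cdot e\ge1-c\ge c$. Hence $V_j(p)\cdot e\ge c/2$. The point $x_t$ lies weakly on the side of the wall given by $e$, so its image lies strictly on this side. This excludes the first case. In the second case, $\sigma'$ lies on the other side of the wall, because $p$ is not an apex. So the image of $x_t'$ lies strictly on the other side, a contradiction.

*Bend tip.* Here we are in the second case. The vector $V_j(p)-V_{j'}(p)$ is within distance $3c$ of $b_p-b_p'=u-u'$, so it lies in $\operatorname{cone}(u,-u')$. Let $u_t\to u$ and $u_t'\to u'$ be the directions of $\sigma_t$ and $\sigma_t'$. Since the two images coincide,
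$$x_t'-x_t=t\big(V_j(p)-V_{j'}(p)+o(1)\big)=t(\beta_tu_t-\beta_t'u_t')$$
for bounded positive numbers $\beta_t,\beta_t'$. Thus $x_t+t\beta_tu_t=x_t'+t\beta_t'u_t'$. For small $t$ this point lies in the relative interiors of both $\sigma_t$ and $\sigma_t'$, which contradicts Lemma 11. ∎

After discarding mass $\epsilon$, we may assume that the dust is compact. It meets no chain and no wall, and we leave it in place.

It remains to move the struts, which form a compact family. They are all parallel, say horizontal. Since their tips are not apexes, they meet no other chain and no wall except the two vertical sides of $K$. Fix $t$ as in Lemma 12, and so small that the moved clusters avoid the dust and the struts.

Choose a small angle $\theta$ with $\cos\theta>1-\epsilon$, and a number $0<\rho<\tan(\theta/2)$. Take horizontal strips of size $1\times(1-\epsilon)\rho$ that repeat with period $\rho$. For a suitable offset, the struts outside these strips carry mass at most $\epsilon$, and we discard them. The struts in each strip form a new cluster, which we rotate by $\theta$ about the center of the strip.

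A rotated strip has horizontal extent at most $\cos\theta+\rho\sin\theta<1$, so it avoids the vertical sides of $K$. The center lines of consecutive rotated strips have distance $\rho\cos\theta>(1-\epsilon)\rho$, so these strips are disjoint. For small $\theta$, the rotated struts avoid everything else.

**Returning to finite packings.** We now have finitely many disjoint compact subsets of $\mathcal S$, namely the dust and the members assigned to each cluster. Each has a rigid motion. For some $d>0$, the resulting images have distance at least $d$ from each other and from the walls.

The segment $s^*$ is not a diagonal of $K$. Hence it can be lengthened by arbitrarily small displacements of its endpoints within $K$. So there is a rectangle $R^*$ that is longer than $s^*$, lies in the interior of $K$, and is within distance $d/3$ of $s^*$.

Choose finitely many lines of $\mathcal L$ that contain all stray members except for mass $\epsilon$. The members of $\mathcal S$ in these lines form one more compact set $\mathcal R$, disjoint from the sets above. In total we have discarded mass at most $6\epsilon$.

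Let $\eta<d/3$ be so small that the open $\eta$-neighborhoods of all these sets in $\mathcal X$ are disjoint. By weak convergence, for large $k$ the bodies of $\Pi_k$ in these neighborhoods have profit at least $1-7\epsilon$.

To the bodies near a cluster or near the dust, we apply the corresponding motion. Bodies that share a motion remain disjoint, and the others are separated by the choice of $d$. They all avoid $R^*$.

The bodies near $\mathcal R$ lie within distance $\eta$ of finitely many lines. So they have total area $O(\eta)$ and width at most $2\eta$. Their diameter is at most the length of $s^*$ plus $2\eta$. For small $\eta$, they fit into $R^*$ by Lemma 15.

All these bodies now lie in a compact subset of the interior of $K$ that does not depend on $k$. For large $k$ they therefore fit into a square of side $1-1/k$. This contradicts the choice of $\Pi_k$ and proves Lemma 9. ∎

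### 3.1 Extension to skewed items and to the weighted case

*Proof of Theorems 2 and 3.* We run the algorithm from the proof of Theorem 1 with the given profits. Let $\mathrm{OPT}_{\rm large}$ be the set of items in $\mathrm{OPT}$ of area more than $\mu$, and let $\mathrm{OPT}_{\rm small}$ contain the others.

Since $|\mathrm{OPT}_{\rm large}|\le1/\mu$, the first solution has profit at least $p(\mathrm{OPT}_{\rm large})$. By Lemma 9 and Theorem 4, the second has profit at least $(1-\epsilon)p(\mathrm{OPT}_{\rm small})$. The better one has profit at least $\frac{1-\epsilon}2p(\mathrm{OPT})$. If all items have area at most $\mu$, it has profit at least $(1-\epsilon)p(\mathrm{OPT})$. ∎

## 4 Optimal profit with resource augmentation

We prove Theorem 4 in this section. It suffices to achieve side length $1+O(\sqrt\epsilon)$ and then to rescale $\epsilon$.

### 4.1 Filling a convex region

For a convex set $C$, let $C^+$ denote $C$ scaled by $1+6\epsilon$. For a set $\mathcal Q$ of types, a *count vector* $v\in\mathbb N^{\mathcal Q}$ stands for $v_Q$ copies of each $Q\in\mathcal Q$.

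**Lemma 13.** *Let $\mathcal Q\subseteq\mathcal T(w)$ with $w\le1/2$, and let $C$ be a convex polygon with $O_\epsilon(1)$ vertices and diameter at most $2$. There is a set $\mathcal V(C,\mathcal Q)$ of count vectors with the following properties.*

1. *Every vector in it can be packed in $C^+$.*
2. *Every packing in $C$ of weighted copies of types from $\mathcal Q$ has a subset with a $(1-3\epsilon)$-fraction of the weight whose count vector is in $\mathcal V(C,\mathcal Q)$.*
3. *We can maximize a linear function over $\mathcal V(C,\mathcal Q)$ in time $(1/w)^{O_\epsilon(1)}$ times a polynomial in the encoding length. We can list $\mathcal V(C,\mathcal Q)$ in time $(1/w)^{O_\epsilon(|\mathcal Q|)}$. Both algorithms also produce the packings.*

*Proof.* Place $C^+$ in $[0,4]^2$. Use the constant base $B=\epsilon^{-2/\epsilon}$, and let $\gamma$ be as in Lemma 8. Let $\Gamma$ be the set of points of
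$$\gamma\mathbb Z\times\frac{\gamma^2}{4B\cdot B!}\mathbb Z$$
in $[-4B,4B]\times[0,4]$. A *region* is a set of positive area that is the union of at most $B$ trapezoids with vertical sides and corners in $\Gamma$. There are $(1/w)^{O_\epsilon(1)}$ regions.

For each region $R$, in order of increasing area, we define a set $\mathcal V_R$. It contains:

- the zero vector;
- the unit vector of $Q$, if $R$ is convex and $R\cap C^+$ contains a copy of $Q$;
- all sums $v_1+v_2$ with $v_1\in\mathcal V_{R_1}$ and $v_2\in\mathcal V_{R_2}$, where $R_1,R_2\subseteq R$ are regions with disjoint interiors.

Let $\mathcal V(C,\mathcal Q)$ be the union of all sets $\mathcal V_R$. Property 1 follows by induction.

Property 3 follows by dynamic programming. The containment tests have constant size (Lemma 17). For listing, note that every type has area at least $w^2/2$, so all entries of the vectors are $O(1/w^2)$.

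For Property 2, apply Lemma 6(1) with $\eta=2\epsilon$, and then Lemma 8. An edge of a level-$i$ envelope spans at most $B$ columns, and their width $g_{i+1}$ divides $4B$. Hence this edge meets every vertical line with $x\in\gamma\mathbb Z$ in a point of $\Gamma$.

Now let $Z$ be a trapezoid of the recursive partition that contains an envelope. Each piece of $Z$ is a region, and so is the union of any run of consecutive pieces. The third rule therefore assembles $Z$ from its pieces, one at a time. The second rule applies to the envelopes. By induction from the deepest level, the set of the root contains the count vector of all retained bodies. ∎

### 4.2 Regrouping a packing into few convex cells

**Lemma 14.** *Let $B\ge\epsilon^{-2/\epsilon}$ be a power of two. There is a number $m=\exp(O(B\log B/\epsilon))$ with $m\ge B^{12}$ such that the following holds. Suppose that weighted bodies are packed in a square of side $S\le2$. Then bodies with a $(1-16\epsilon)$-fraction of the weight can be packed into at most $m$ convex cells such that*

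1. *the cells can be packed in a square of side $(1+6\epsilon)S+\epsilon$, and*
2. *each cell is one of the bodies or has width at most $4B^{-12}$.*

*Proof.* Apply Lemma 6(1) with $\eta=2\epsilon$, and then Lemma 8 with base $B$. This loses a $3\epsilon$-fraction of the weight.

A *band* is the set between two piecewise linear functions $f^-\le f^+$ over an interval; the functions may have jumps. A sequence of bands is *stacked* if, on all but finitely many vertical lines, each band lies weakly below all later ones. We start with the sequence that consists of the root. For $i=0,\dots,12$, we replace each level-$i$ trapezoid $Z$ in the sequence by a stacked sequence of bands inside $Z$. Each new band is a piece of $Z$ or a *block*, as defined below.

**Layers.** Let $A\le16B$ be the area of $Z$, and let $g=g_{i+1}\ge8B^{-13}$ be the width of its columns. Put
$$M:=B^{39},\qquad J:=B/\epsilon,\qquad a_j:=A\,M^{-j-1}\quad(0\le j\le J).$$

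We define nested partitions $\mathcal P_0,\dots,\mathcal P_J$ of the ordered pieces of $Z$ into runs, called *layers*. To obtain $\mathcal P_j$, scan each layer of $\mathcal P_{j-1}$ (for $j=0$, all of $Z$). Close the current nonempty run whenever the next piece would raise its area above $a_j$. Every layer of $\mathcal P_j$ then has area at most $a_j$ or is a single piece. Two consecutive layers with the same parent have total area more than $a_j$. By induction, $|\mathcal P_j|\le3A/a_j$.

For a layer $L$, let $X(L)$ be the set of lines of $G_{i+1}$ that pass through the interior of some piece of $L$. Call a layer of $\mathcal P_j$ with $j\ge1$ *good* if it has the same set $X$ as its parent.

Along the layers that contain a fixed piece, the set $X$ can only shrink, and it does so fewer than $B$ times. Hence for some $j\ge1$, the layers of $\mathcal P_j$ that are not good hold at most a fraction $B/J=\epsilon$ of the weight in $Z$. Fix this $j$.

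Consider a layer $L\in\mathcal P_{j-1}$. Suppose that it has good children of area at most $a_j$, and let $L'$ and $L''$ be the first and the last of them. The children from $L'$ to $L''$ form the *core* of $L$, which has area at most $a_{j-1}$. If there are no such children, the core is empty.

Every good child outside the core is a single piece, and we keep it. We discard the other children outside the core. We cut the core along all lines of $G_{i+1}$ that are not in $X(L)$, which cuts no piece. The resulting bands are the blocks.

**Blocks are almost convex.** In each column, $L'$ and $L''$ are trapezoids of area at most $a_j$. So their vertical thickness is at most $d:=2a_j/g$ everywhere.

Let $f^-$ be the lower boundary of a block. It is also the lower boundary of $L'$, and it is linear on each column. Suppose that the block has at least two columns. Each line between two of them belongs to $X(L)=X(L')$. A piece of $L'$ that crosses this line is convex and spans both adjacent columns. So it contains a segment that spans them. Thus there is a linear function $\phi$ with $f^-\le\phi\le f^-+d$ on these two columns.

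The functions $\phi$ for two consecutive lines differ by at most $d$ on their common column. Hence they differ by at most $(2B+1)d$ on the whole block. It follows that $f^-$ is within $t:=3B^2d$ of a single linear function $\phi^-$. For a block with one column this is trivial. By the same argument with $L''$, the upper boundary is within $t$ of a linear function $\phi^+$.

Consider the set between $\phi^--t$ and $\phi^++t$ over the interval of the block. It is convex and contains the block. It lies in the block extended by $2t$ upward and downward. Its vertical thickness, and hence its width, is at most
$$\frac{2a_{j-1}}g+4t\le\frac{3A}{Mg}\le B^{-12}.$$

There are at most $3BA/a_{j-1}$ blocks in $Z$. So the total vertical extension of these blocks is at most
$$4t\cdot\frac{3BA}{a_{j-1}}=\frac{72B^3A}{Mg}\le9B^{-23}A.$$

**The cells.** The trapezoids of each level have total area at most $16B$. So over all $13$ levels, the extensions sum to at most $\epsilon$. Move each band of the final sequence upward by the total extension of all earlier blocks, plus its own downward extension. The convex sets around the blocks and the remaining bands then have disjoint interiors.

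Each remaining band is an envelope or a level-$13$ trapezoid. The latter have horizontal extent $g_{13}\le4B^{-12}$. For each band that contains a body, let its cell be the convex hull of the bodies inside it. No body has moved by more than $\epsilon$, so both properties hold.

We have lost at most a fraction $3\epsilon+13\epsilon$ of the weight. Each trapezoid was replaced by at most $4M^{J+1}$ bands, so we can take $m:=(4M^{J+1})^{13}$. ∎

### 4.3 The algorithm

Discard all items of diameter more than $\sqrt2$. Add a disk of diameter $\epsilon/n$ to every item, and replace the result by its type according to Lemma 7. From now on we identify each item with its type. All items belong to $\mathcal T(\epsilon/n)$, which has $T=O_\epsilon(\log^2n)$ members. By Lemma 6, the items of $\mathrm{OPT}$ fit into a square of side $(1+\epsilon)(1+3\epsilon)$.

Let $B$ be the smallest power of two that is at least $B_0(\log n)^{1/4}$, where $B_0$ is a large constant that depends on $\epsilon$. Let $m$ be as in Lemma 14, and put $T':=|\mathcal T(\epsilon/m)|=O_\epsilon(B^2\log^2B)$.

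We call a type *thin* if its width is at most $8B^{-12}$. We call it *slim* if its area is at most $\alpha:=66\epsilon$. For large $B_0$, every thin type $\tau$ is slim and satisfies
$$(T+T')\,a(\tau^+)\le\epsilon.\tag{2}$$

For a thin type $\tau\in\mathcal T(\epsilon/m)$, let $\mathcal Q_\tau$ be the set of types in $\mathcal T(\epsilon/n)$ whose area and diameter are at most those of $\tau$. Put $\mathcal V_\tau:=\mathcal V(\tau,\mathcal Q_\tau)$.

Let $K'$ be a square of side $1+16\epsilon$. We list all vectors $q\in\mathcal V(K',\mathcal T(\epsilon/m))$. By Lemma 13 this takes time $\exp(O_\epsilon(\log^3m))=\exp(O_\epsilon(B^3\log^3B))$, which is polynomial in $n$.

A thin type in $q$ will serve as a cell. Any other type in $q$ will hold one item of exactly this type. In addition, some items will be packed in an *overflow* rectangle.

Let $\ell_q$ be the maximum of $1$ and the diameters of the slim types that occur in $q$. An item is *eligible* if it is slim and has diameter at most $\ell_q$. Put $\bar q_Q:=q_Q$ if $Q$ is not thin, and $\bar q_Q:=0$ otherwise. For each $q$ we solve the following LP, in which $z_i$ is fixed to $0$ unless item $i$ is eligible:

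$$
\begin{aligned}
\max\quad&\sum_{i\in I}p(i)\,(y_i+z_i)\\
\text{s.t.}\quad&\sum_{i\text{ of type }Q}y_i\le\bar q_Q+\sum_{\tau\text{ thin}}\ \sum_{v\in\mathcal V_\tau}v_Q\,x_{\tau,v}&&\text{for all }Q\in\mathcal T(\epsilon/n),\\
&\sum_{v\in\mathcal V_\tau}x_{\tau,v}\le q_\tau&&\text{for all thin }\tau\in\mathcal T(\epsilon/m),\\
&\sum_{i\in I}a(i)\,z_i\le\alpha,\\
&y_i+z_i\le1\quad\text{for all }i\in I,\qquad x,y,z\ge0.
\end{aligned}
$$

Separation for the dual amounts to maximizing linear functions over the sets $\mathcal V_\tau$. By Lemma 13 and the ellipsoid method, we can solve the LP in polynomial time.

**The LP has value at least $p(\mathrm{OPT})$ for some $q$.** Give each item of $\mathrm{OPT}$ a weight equal to its area. If $\mathrm{OPT}$ contains slim items, call one of largest diameter the *anchor* and add $1$ to its weight. The total weight is at most $3$.

Apply Lemma 14. Add a disk of diameter $\epsilon/m$ to each cell of width at most $4B^{-12}$, and replace the result by its type, which is thin. Every other cell is a single item, and hence already a member of $\mathcal T(\epsilon/m)$. By Lemma 6, all these objects fit into $K'$.

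Apply Lemma 13(2) to this packing, where each object has the weight of its contents. This gives a listed vector $q$. Then apply Lemma 13(2) to the contents of each retained thin object $\tau$, which gives a vector in $\mathcal V_\tau$. These vectors define $x$. Put $y_i:=1$ for all retained items.

The lost items have total weight at most $3(16+3+3)\epsilon=\alpha$. So each of them is slim, and the anchor is not lost. The object that holds the anchor is slim, since it is thin or is the anchor itself. Thus $\ell_q$ is at least the diameter of the anchor, and all lost items are eligible. Putting $z_i:=1$ for them gives a feasible solution of value $p(\mathrm{OPT})$.

**Rounding.** Take an optimal LP solution. Keeping $y$ and $z$ fixed, we may assume that at most $T+T'$ variables $x_{\tau,v}$ are positive, since they occur in at most that many constraints. Round them down.

By (2), the capacity lost in this way corresponds to items of total area at most $\epsilon$. All types that lose capacity are eligible, by the definition of $\mathcal Q_\tau$. So we can move the excess of $y$ to $z$ if we raise the area budget to $\alpha+\epsilon$.

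Each type now has an integral number of places, which we fill with its most profitable items. The best choice of $z$ among the other eligible items is a fractional knapsack problem. Its greedy solution has at most one fractional item, and we take this item completely. The selected items have profit at least the LP value. The overflow items among them have total area at most $2\alpha+\epsilon$.

**The packing.** Scale the packing of $q$ by $1+6\epsilon$, so that each thin type $\tau$ becomes $\tau^+$. Fill these cells according to $x$. This packing lies in a square of side $1+O(\epsilon)$.

Every overflow item $P$ has $h(P)\le\sqrt{2\alpha}$ by (1). By Lemma 15, these items fit into a rectangle of size $\ell_q\times H$ with $H=O(\sqrt\epsilon)$. If $\ell_q=1$, we put this rectangle along a side of the square.

Otherwise, the packing of $q$ contains an object $O$ with $\operatorname{diam}(O)\ge\ell_q$ and $h(O)=O(\sqrt\epsilon)$. Let $u$ be a unit vector perpendicular to its longest chord. By Lemma 6(2), we can replace $O$ by $O+[0,h(O)+H]u$ if the side of the square grows by $O(\sqrt\epsilon)$. The new body contains $O$. It also contains the rectangle swept by the longest chord between the displacements $h(O)u$ and $(h(O)+H)u$. This rectangle avoids the interior of $O$ and holds the overflow items.

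The motions that we compute may involve algebraic numbers. However, each input polygon lies inside its type with margin $\epsilon/(2n)$. So we can round them to rational motions with sufficiently small polynomial precision. Returning the best packing over all $q$ proves Theorem 4. ∎

*Proof of Corollary 5.* Let $L$ be the maximum of the largest diameter and the square root of the total area. The optimal side length is at least $L/\sqrt2$, and by Lemma 15 it is at most $5L$. Run the algorithm of Theorem 4 with unit profits for $O(1/\epsilon)$ geometrically spaced side lengths that cover this range. Return the smallest packing that contains all polygons. ∎

## References

- [ABG+24] P. Acharya, S. Bhore, A. Gupta, A. Khan, B. Mondal, A. Wiese. Approximation schemes for geometric knapsack for packing spheres and fat objects. ICALP 2024.
- [ABK17] H. Alt, M. de Berg, C. Knauer. Approximating minimum-area rectangular and convex containers for packing convex polygons. J. Comput. Geom., 2017.
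- [ACW15] A. Adamaszek, P. Chalermsook, A. Wiese. How to tame rectangles: solving independent set and coloring of rectangles via shrinking. APPROX 2015.
- [AMS20] M. Abrahamsen, T. Miltzow, N. Seiferth. Framework for $\exists\mathbb R$-completeness of two-dimensional packing problems. FOCS 2020.
- [BPR96] S. Basu, R. Pollack, M.-F. Roy. On the combinatorial and algebraic complexity of quantifier elimination. J. ACM, 1996.
- [CGJT80] E. Coffman, M. Garey, D. Johnson, R. Tarjan. Performance bounds for level-oriented two-dimensional packing algorithms. SIAM J. Comput., 1980.
- [GGH+21] W. Gálvez, F. Grandoni, S. Heydrich, S. Ingala, A. Khan, A. Wiese. Approximating geometric knapsack via L-packings. ACM Trans. Algorithms, 2021.
- [GLS88] M. Grötschel, L. Lovász, A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1988.
- [GY80] L. Guibas, F. Yao. On translating a set of rectangles. STOC 1980.
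- [JZ04] K. Jansen, G. Zhang. On rectangle packing: maximizing benefits. SODA 2004.
- [Kec95] A. Kechris. *Classical Descriptive Set Theory*. Springer, 1995.
- [KK82] N. Karmarkar, R. Karp. An efficient approximation scheme for the one-dimensional bin-packing problem. FOCS 1982.
- [KKW26] D. Kar, A. Khan, A. Wiese. Approximation schemes and structural barriers for the two-dimensional knapsack problem with rotations. arXiv:2603.23970.
- [Moo28] R. L. Moore. Concerning triods in the plane and the junction points of plane continua. Proc. Nat. Acad. Sci., 1928.
- [MPS+16] F. Miyazawa, L. Pedrosa, R. Schouery, M. Sviridenko, Y. Wakabayashi. Polynomial-time approximation schemes for circle and other packing problems. Algorithmica, 2016.
- [MW20] A. Merino, A. Wiese. On the two-dimensional knapsack problem for convex polygons. ICALP 2020; arXiv:2007.16144.
- [SDM26] L. de Oliveira Silva, E. Dell'Arriva, F. Miyazawa. Geometric bin packing beyond convexity: approximation schemes without augmentation. arXiv:2611.04829.
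- [Wie18] A. Wiese. Independent set of convex polygons: from $n^\epsilon$ to $1+\epsilon$ via shrinking. Algorithmica, 2018.

## A Technical Tools

### A.1 Next-Fit-Decreasing-Height

This algorithm packs rectangles of total area $A$, width at most $\ell$, and height at most $h$ into a strip of width $\ell$ and height $2A/\ell+h$ [CGJT80]. Applying it to bounding boxes and using (1) gives the following.

**Lemma 15.** *Bodies $P$ of total area $A$ with $\operatorname{diam}(P)\le\ell$ and $h(P)\le h$ can be packed in a rectangle of size $\ell\times(4A/\ell+h)$.*

### A.2 Ordering convex bodies

**Lemma 16 ([GY80]).** *Let $u$ be a direction. Finitely many convex bodies in the plane with disjoint interiors can be numbered so that every line in direction $u$ passes through their interiors in increasing order.*

### A.3 Packing a constant number of polygons

A system of polynomial equations and inequalities of bounded degree in a constant number of variables can be decided in polynomial time. If it is feasible, a solution in algebraic numbers can be computed in polynomial time [BPR96]. We use four variables for the motion of each polygon and three variables for a line separating each pair. This gives the following.

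**Lemma 17.** *For constant $k$, we can decide in polynomial time whether $k$ given convex polygons can be packed in a given convex polygon, and compute a packing if one exists.*

### A.4 Linear programming and measure theory

A rational LP with polynomially many constraints and columns of polynomial encoding length can be solved in polynomial time if its dual has a polynomial time separation oracle. The solution obtained has polynomial support [GLS88].

We use the following facts about a compact metric space [Kec95].

- Every sequence of Borel probability measures has a weakly convergent subsequence.
- If $\nu_k\to\nu$ weakly, then $\liminf_k\nu_k(U)\ge\nu(U)$ for every open set $U$.
- Projections of Borel sets are measurable for the completion of every Borel probability measure.
- Every measurable set contains compact sets of arbitrarily close measure.
- A measurable map into a separable metric space is continuous on compact sets whose measure is arbitrarily close to that of its domain (Lusin's theorem).
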